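\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\lra{\leftrightarrow}
\def\one{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of sharpness of the percolation transition for finitary
models, including 2D Ising percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg extended the relation $p_c+p_c^*=1$, and the exponential decay of
cluster sizes that goes with it, to planar spin systems with a `nice, finitary'
representation by i.i.d.\ random variables. The high-temperature Ising model in
an external field is one of them. His proof rests on Talagrand's
sharp-threshold inequality, an RSW-type theorem, and the non-coexistence theorem
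of Gandolfi, Keane and Russo.

We prove the full theorem without any of these. Exponential decay comes from an
exploration argument and a short iteration. Coexistence is excluded by counting
the clusters at the boundary of a box. Apart from Harris' inequality and
elementary planar duality, every percolation tool that we use is proved in the
text.
\end{abstract}

\section{Introduction}

The theorem of Harris \cite{Ha} and Kesten \cite{Ke80}, and its site version
$p_c+p_c^*=1$ \cite{Ru81}, say that there is no interval of parameters on which
the open and the closed (dual) clusters both percolate, and none on which
neither does. Higuchi \cite{Hi} proved the corresponding result for the Ising
model with $\beta<\beta_c$, the parameter being the external field. Van den Berg
\cite{Be} then obtained it for a large class of spin systems that are increasing
functions of i.i.d.\ variables. His theorem, restated below as
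Theorem~\ref{main}, is the subject of this paper.

The proof in \cite{Be} is a study of box crossings, and it imports three
substantial results. The first is Talagrand's approximate zero-one law \cite{Ta},
which has to be extended to infinitely many variables taking more than two
values. The second is the RSW-type theorem of Bollob\'as and Riordan \cite{BoRi},
in the stronger form of \cite{BeBrVa}. The third is the theorem of Gandolfi,
Keane and Russo \cite{GaKeRu}. Better tools for this scheme now exist, notably
the general RSW theorem of K\"ohler-Schindler and Tassion \cite{KoTa} and the
inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) \cite{OSSS}. See
\cite{AABT} for their combined use on other planar spin systems. One could
insert them in the proof of \cite{Be}, but the result would still depend on an
RSW theorem.

For independent percolation there is a route without RSW. One proves exponential
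decay below $p_c$ directly \cite{Me,AiBa}, and then excludes coexistence by
Zhang's argument (see \cite{Gr}, Section 11.3), which needs uniqueness of the
infinite cluster. This route was set aside in \cite{Be} for lack of a BK
inequality. Duminil-Copin, Raoufi and Tassion \cite{DRT1,DRT2} have since shown
how the OSSS inequality can take its place, and \cite{HeMo} is a recent
application to short-range dependence. For the class of \cite{Be} two obstacles
remain. The number of variables needed to compute a spin has only a polynomial
tail, and the exploration of \cite{DRT1} then gives a weaker differential
inequality than the one used there. Also, the spins need not have finite energy,
so the uniqueness theorem of Burton and Keane \cite{BuKe} does not apply.

\smallskip\noindent
Our proof is based on two observations, one for each obstacle.

\smallskip\noindent
(a) {\it A small power is enough.} If the one-arm probability at scale $m$ is at
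most $1/N$, an exploration at scale $mN$ reads each underlying variable with
probability $O(N^{-\eta})$, for some small $\eta>0$. Lowering the parameter by
$N^{-\eta/2}$ then brings the one-arm probability down to $N^{-4}$. Repeating
this step leads to a finite-size criterion.

\smallskip\noindent
(b) {\it Uniqueness for almost every parameter is enough, and is easy.} As the
parameter increases, at most $8n$ mergers can occur between clusters at the
boundary of $[-n,n]^2$. Non-uniqueness would make them occur at a rate of order
$n^2$.

\smallskip\noindent
{\bf Remark:} Several ingredients are borrowed, although we prove them all.
Lemma~\ref{osss} and its proof are from \cite{OSSS}, and the exploration from a
randomly chosen sphere is from \cite{DRT1}. Trading a small change of parameter
for a better bound at a larger scale is Menshikov's idea \cite{Me}. The counting
by rank in Lemma~\ref{basic} and the block argument in Lemma~\ref{fs} follow
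\cite{Be}, and the latter goes back to \cite{Ke81}. Lemma~\ref{zhang} is Zhang's
argument. Observation (b) is a relative of the cluster counting in \cite{AKN}, of
the surface-to-volume comparison in \cite{BuKe}, and of the counting of saddle
points in \cite{MRV}. Uniqueness for another class of monotone models without
finite energy is proved by a different method in \cite{PaSt}. The contribution
here is the use of (a) and (b) to obtain a short and complete proof of
Theorem~\ref{main}.

\smallskip
Section 2 gives the setting and the theorem. Section 3 collects the elementary
tools, and Section 4 contains the proof.

\section{Statement of the main theorem}

\subsection{Terminology and set-up}

The hypotheses are those of \cite{Be}. Fix an integer $k\ge1$ and probability
measures $\mu^{(h)}$, $h\in\R$, on $\{0,\dots,k\}$. Assume that each function
$$p_l(h):=\mu^{(h)}(\{l,\dots,k\}),\qquad 1\le l\le k,$$
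is continuously differentiable and strictly increasing, and that
$$\lim_{h\to\infty}\mu^{(h)}(k)=\lim_{h\to-\infty}\mu^{(h)}(0)=1.$$
In particular $0<p_l(h)<1$. Let $I$ be countable. Under $P_h$, with expectation
$E_h$, the variables $X=(X_i,\,i\in I)$ are i.i.d.\ with law $\mu^{(h)}$. The
values of $X$ on a subset of $I$ {\it determine} a function on $\{0,\dots,k\}^I$
if it is constant on the configurations that have these values there.

We write $\|\cdot\|$ for the maximum norm on $\Z^2$, and put
$B_n(v)=\{w:\|w-v\|\le n\}$ and $\partial B_n(v)=\{w:\|w-v\|=n\}$, omitting $v$
when $v=0$.

\begin{defn}\label{nice}
A spin system $(\si_v,\,v\in\Z^2)$ has a {\em nice, finitary representation} if
the following hold.
\begin{itemize}
\item[(i)] Each $\si_v$ is a measurable, increasing, $\{-1,+1\}$-valued function
of $X$, not depending on $h$. It equals $-1$ at $X\equiv0$ and $+1$ at
$X\equiv k$.
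\item[(ii)] Each $v$ has a sequence $i_1(v),i_2(v),\dots$ in $I$ with the
following property. Put $I_m(v)=\{i_1(v),\dots,i_m(v)\}$, and let $R_v$ be the
least $m\ge1$ for which the values of $X$ on $I_m(v)$ determine $\si_v$. Then,
for some constants $C_0,\gamma>0$,
$$P_h(R_v>m)\le C_0\,m^{-2-\gamma}\quad\mbox{for all } v,\ h \mbox{ and } m\ge1.$$
\item[(iii)] For some $\alpha>0$, the sets $I_m(v)$ and $I_m(w)$ are disjoint
whenever $m<\alpha\|v-w\|$.
\item[(iv)] Under each $P_h$, the law of $\si$ is invariant under translations,
rotations by $90$ degrees, and reflections in the axes.
\end{itemize}
\end{defn}

\noindent The choice of norm in (iii) affects only the value of $\alpha$.

\subsection{The main theorem and some special cases}

The {\it star lattice} is the square lattice with the diagonals of its faces
added. Let $C^+$ be the cluster of $+$ spins of the origin in the square lattice,
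and $C^{-*}$ its cluster of $-$ spins in the star lattice.

\begin{thm}[van den Berg \cite{Be}, Theorem 2.2]\label{main}
For every spin system with a nice, finitary representation there is an
$h_c\in\R$ such that:

\noindent (a) if $h>h_c$, then $P_h(|C^+|=\infty)>0$ and $|C^{-*}|$ has an
exponential tail;

\noindent (b) if $h<h_c$, then $P_h(|C^{-*}|=\infty)>0$ and $|C^+|$ has an
exponential tail.
\end{thm}

For Bernoulli site percolation this gives $p_c+p_c^*=1$. It is shown in \cite{Be}
that the Ising model with $\beta<\beta_c$ and external field $h$ has a nice,
finitary representation, so Higuchi's theorem is also a special case.

\section{Preliminaries}

We use Harris' inequality \cite{Ha}, which says that two increasing (or two
decreasing) events are positively correlated under $P_h$. We also use two
standard facts about the plane (see \cite{Ke82}, Chapter 2).
\begin{itemize}
\item[(D1)] A box cannot have both a horizontal $+$ crossing and a vertical $-*$
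crossing.
\item[(D2)] If all $+$ clusters are finite, every box is surrounded by a $-*$
circuit. The same holds with $+$ and $-*$ interchanged.
\end{itemize}

To treat both spin values at once, fix either the square lattice or the star
lattice. Until Section~\ref{end}, paths, clusters and the symbol $\lra$ refer to
$+$ spins in that lattice. Let $C$ be the cluster of the origin, and put
$$\theta_n(h)=P_h(0\lra\partial B_n),\qquad
\theta(h)=\lim_{n\to\infty}\theta_n(h)=P_h(|C|=\infty).$$
These functions increase with $h$. The substitution
$(h,X,\si)\mapsto(-h,\,k-X,\,-\si)$ preserves all the hypotheses. So every
result below also holds for $-$ spins, with the direction of $h$ reversed.

Call an interval $[a,b]$, $a<b$, {\it regular} if all the derivatives $p_l'$ are
positive on it. Each $p_l'$ is continuous and vanishes identically on no
interval. Shrinking $k$ times, we see that every interval of positive length
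contains a regular one. The letters $c$ and $K$ denote positive constants that
may change from line to line. They depend only on the model and on the regular
interval in use, if any.

\subsection{Consequences of the finitary representation}

Say that $v$ {\it uses} $j\in I$ if $j=i_m(v)$ for some $m\le R_v$. Put
$\eta=\gamma/(2+\gamma)$.

\begin{lem}\label{basic}
(a) There is an $\ell$ such that, for every $v$, $X\equiv k$ on $I_\ell(v)$
forces $\si_v=+1$, and $X\equiv0$ on $I_\ell(v)$ forces $\si_v=-1$.

\noindent (b) For all $j$ and $m\ge1$, at most $Km^2$ vertices $v$ have
$j\in I_m(v)$.

\noindent (c) For all $j$, $h$ and $\ep>0$,
$$\sum_v\min\{\ep,\,P_h(v\mbox{ uses }j)\}\le K\ep^{\eta}.$$
\end{lem}

\begin{proof}
(a) Take $\ell$ with $C_0\ell^{-2-\gamma}<1$. The event that $X\equiv k$ on
$I_\ell(v)$ has probability tending to $1$ as $h\to\infty$. By (ii), these values
must therefore determine $\si_v$, and by (i) the spin is $+1$. For $X\equiv0$,
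let $h\to-\infty$.

(b) By (iii), any two such vertices are within distance $m/\alpha$.

(c) We may assume $\ep\le1$. Let the rank $r(v)$ be the least $m$ with
$i_m(v)=j$. Only vertices of finite rank can use $j$. List them as
$v_1,v_2,\dots$ in order of increasing rank. By (b) we have $l\le Kr(v_l)^2$, so
by (ii)
$$P_h(v_l\mbox{ uses }j)=P_h(R_{v_l}\ge r(v_l))\le Kr(v_l)^{-2-\gamma}
\le Kl^{-1-\gamma/2}.$$
Splitting the sum at $L=\ep^{-2/(2+\gamma)}$ bounds it by
$\ep L+KL^{-\gamma/2}\le K\ep^\eta$.
\end{proof}

\begin{lem}\label{01}
If $\theta(h)>0$, there is $P_h$-a.s.\ an infinite cluster.
\end{lem}

\begin{proof}
Let $J\subset I$ be finite. By Lemma~\ref{basic}(c) with $\ep=1$, a.s.\ only
finitely many vertices use an index in $J$. Setting $X$ to $0$ on $J$ thus
changes only finitely many spins, and does not affect the existence of an
infinite cluster. That event is therefore independent of $(X_j,\,j\in J)$ for
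every finite $J$, so it has probability $0$ or $1$.
\end{proof}

\subsection{Russo's formula and an approximate zero-one law}

Let $x^{j\to l}$ be the configuration $x$ with its $j$-th coordinate set to $l$.
For an increasing function $F$, put
$$\nabla_jF(x)=F(x^{j\to k})-F(x^{j\to0})\ge0.$$
Recall that an increasing function $\phi$ of $h$ is differentiable almost
everywhere, and that $\int_a^b\phi'\le\phi(b)-\phi(a)$.

\begin{lem}\label{russo}
Let $[a,b]$ be regular, and let $F$ be a bounded, measurable, increasing function
of $X$. For almost every $h\in[a,b]$,
$$\sum_{j\in I}E_h[\nabla_jF]\le K\,\frac{d}{dh}E_h[F].$$
\end{lem}

\begin{proof}
Fix a point $h$ of differentiability and a finite $J\subset I$. Let $\phi(s)$ be
the mean of $F$ when the coordinates in $J$ have law $\mu^{(s)}$ and the others
have law $\mu^{(h)}$. Then $E_s[F]\ge\phi(s)$ for $s\ge h$, with equality at
$s=h$. Hence
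\begin{align*}
\frac{d}{dh}E_h[F]\ \ge\ \phi'(h)
&=\sum_{j\in J}\sum_{l=1}^kp_l'(h)\,E_h[F(X^{j\to l})-F(X^{j\to l-1})]\\
&\ge c\sum_{j\in J}E_h[\nabla_jF].
\end{align*}
Now let $J$ increase to $I$.
\end{proof}

An {\it algorithm for an event $A$} reads distinct coordinates of $X$ one at a
time, choosing each index according to the values read so far. Almost surely it
stops after finitely many steps, having read values that determine $\one_A$.

\begin{lem}[\cite{OSSS}]\label{osss}
Let $A$ be increasing, and let $\delta_j$ be the $P_h$-probability that a given
algorithm for $A$ reads $X_j$. Then
$$P_h(A)(1-P_h(A))\le\sum_{j\in I}\delta_j\,E_h[\nabla_j\one_A].$$
\end{lem}

\begin{proof}
Let $j_1,\dots,j_\tau$ be the indices read, and let $Y$ be an independent copy of
$X$. For $t\le\tau$, form $Z^t$ from $X$ by replacing the coordinates
$j_1,\dots,j_t$ by those of $Y$. The first $t$ values read decide whether
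$\tau=t$ and, if not, what $j_{t+1}$ is. Given these values, $Z^t$ has law $P_h$.

In particular $Z^\tau$ has law $P_h$ and is independent of $\one_A(X)$. So the
event $\{X\in A,\ Z^\tau\notin A\}$ has probability $P_h(A)(1-P_h(A))$. On this
event there is a $t<\tau$ with $Z^t\in A$ and $Z^{t+1}\notin A$, which forces
$\nabla_{j_{t+1}}\one_A(Z^t)=1$. Its probability is therefore at most
$$\sum_{t\ge0}\sum_jP_h(\tau>t,\ j_{t+1}=j)\,E_h[\nabla_j\one_A]
=\sum_j\delta_j\,E_h[\nabla_j\one_A].\qedhere$$
\end{proof}

\subsection{Finite-size criterion}

\begin{lem}\label{fs}
There are $\ep_0>0$ and $n_0$ such that, for every $h$, if
$n^2\theta_n(h)\le\ep_0$ for some $n\ge n_0$, then $|C|$ has an exponential tail
under $P_h$.
\end{lem}

\begin{proof}
For $x\in\Z^2$, let $Q_x=nx+\{0,\dots,n-1\}^2$, and let $Q_x'$ be the set of the
$9n^2$ vertices within distance $n$ of $Q_x$. Call $x$ {\it bad} if $R_w>n$ for
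some $w\in Q_x'$, or if $v\lra\partial B_n(v)$ for some $v\in Q_x$. This has
probability at most
$$q:=9C_0n^{-\gamma}+n^2\theta_n(h),$$
and it depends only on the values of $X$ on $\bigcup_{w\in Q'_x}I_n(w)$. Put
$D=\lceil3+1/\alpha\rceil$. By (iii), points at mutual distance at least $D$ are
bad independently. Choose $\ep_0$ and $n_0$ so that the hypothesis gives
$q\le128^{-D^2}$.

Suppose that $|C|\ge tn^2$ for an integer $t\ge4$. Then $|C|>|B_{n-1}|$, so $x$
is bad whenever $Q_x$ meets $C$. Hence there is a star-connected set of $t$ bad
points containing $0$. There are at most $64^t$ candidates for this set (walk
around a spanning tree). Each contains at least $t/D^2$ points that are congruent
modulo $D$. Thus
$$P_h(|C|\ge tn^2)\le64^tq^{t/D^2}\le2^{-t}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{From no percolation to an exponential tail}

\begin{lem}\label{step}
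Let $[a,b]$ be regular. For all sufficiently large integers $N$, all $m\ge1$ and
all $h\in[a+N^{-\eta/2},b]$,
$$\theta_m(h)\le N^{-1}\quad\Longrightarrow\quad
\theta_{mN}(h-N^{-\eta/2})\le N^{-4}.$$
\end{lem}

\begin{proof}
Put $n=mN$ and $A=\{0\lra\partial B_n\}$. We work under $P_s$ with $s\in[a,h]$,
so that $\theta_m(s)\le1/N$.

To {\it inspect} a vertex $v$ is to read $X_{i_1(v)},X_{i_2(v)},\dots$ up to
$X_{i_{R_v}(v)}$, skipping the coordinates already known. For $1\le r\le n$,
consider the following algorithm. First inspect all vertices of $\partial B_r$.
Then, as long as possible, inspect a new vertex of $B_n$ adjacent to an inspected
$+$ vertex. Every path from $0$ to $\partial B_n$ meets $\partial B_r$, so this
is an algorithm for $A$.

Choose $r$ uniformly from $\{1,\dots,n\}$, independently of $X$. If $v$ is
inspected, then either $\big|\|v\|-r\big|\le m$, or one of the at most $8$
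neighbours $w$ of $v$ has $w\lra\partial B_m(w)$. Hence $v$ is inspected with
probability at most
$$\frac{2m+1}{n}+8\theta_m(s)\le\frac{11}{N}.$$
The coordinate $X_j$ is read only if some inspected vertex uses $j$. By
Lemma~\ref{basic}(c), this has probability at most
$$\sum_v\min\{11/N,\ P_s(v\mbox{ uses }j)\}\le KN^{-\eta}.$$
Average Lemma~\ref{osss} over $r$ and apply Lemma~\ref{russo}. For almost every
$s\in[a,h]$ we obtain
$$\theta_n(s)(1-\theta_n(s))\le KN^{-\eta}\,\theta_n'(s).$$
Now $\theta_n(s)>0$ by Lemma~\ref{basic}(a), and
$\theta_n(s)\le\theta_m(s)\le1/2$. So $(\log\theta_n)'\ge cN^\eta$ almost
everywhere on $[a,h]$. Integration gives
$$\theta_n(h-N^{-\eta/2})\le\exp(-cN^{\eta/2}),$$
which is at most $N^{-4}$ for large $N$.
\end{proof}

\begin{prop}\label{sharp}
If $\theta(h')=0$ and $h<h'$, then $|C|$ has an exponential tail under $P_h$.
\end{prop}

\begin{proof}
Take a regular $[a,b]\subset[h,h']$. Put $h_0=b$ and
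$$N_{i+1}=N_i^4,\qquad m_{i+1}=m_iN_i,\qquad h_{i+1}=h_i-N_i^{-\eta/2}.$$
Here $N_0$ is so large that Lemma~\ref{step} applies to all $N\ge N_0$ and that
$\sum_iN_i^{-\eta/2}\le b-a$. After that, $m_0$ is chosen with
$\theta_{m_0}(b)\le1/N_0$, which is possible because $\theta(b)=0$.

By induction, $\theta_{m_i}(h_i)\le1/N_i$ for all $i$. Since $h\le h_i$, this
gives $m_i^2\theta_{m_i}(h)\le m_i^2/N_i$. Passing from $i$ to $i+1$ divides the
right side by $N_i$, so it tends to $0$, while $m_i\to\infty$. Lemma~\ref{fs}
now applies.
\end{proof}

\subsection{Uniqueness and crossings}

\begin{lem}\label{unique}
For almost every $h$ in a regular interval $[a,b]$, there is $P_h$-a.s.\ at most
one infinite cluster.
\end{lem}

\begin{proof}
Fix $m$, and let $U_v$ be the event that $B_m(v)$ meets two distinct infinite
clusters. It suffices to show that $\int_a^bP_h(U_0)\,dh=0$. In this proof $K$
may also depend on $m$.

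Let $n>m$. Call two vertices of $\partial B_n$ equivalent if they are equal or
are joined by a $+$ path in $B_n$. Let $F$ be {\it minus} the number of
equivalence classes. Then $F$ is an increasing function of $X$, and
$-8n\le F\le0$.

For $v\in B_{n-m}$, put $J_v=\bigcup_{w\in B_m(v)}I_\ell(w)$, with $\ell$ as in
Lemma~\ref{basic}(a). Setting $X$ to $k$ on $J_v$ makes all of $B_m(v)$ positive
and lowers no spin. On $U_v$ it therefore merges two classes, and so raises $F$
by at least $1$.

Make this change one coordinate at a time. When coordinate $j$ is changed, $F$
increases by at most $\nabla_jF$, evaluated at the current configuration. The law
of that configuration is $P_h$ conditioned on at most $|J_v|$ given coordinates
being $k$. Its density with respect to $P_h$ is thus at most
$p_k(a)^{-|J_v|}\le K$. Consequently
$$P_h(U_0)=P_h(U_v)\le K\sum_{j\in J_v}E_h[\nabla_jF].$$
By Lemma~\ref{basic}(b), each $j$ lies in at most $K$ of the sets $J_v$. Sum over
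$v\in B_{n-m}$, apply Lemma~\ref{russo}, and integrate:
$$|B_{n-m}|\int_a^bP_h(U_0)\,dh\le K\,(E_b[F]-E_a[F])\le8Kn.$$
Divide by $|B_{n-m}|$ and let $n\to\infty$.
\end{proof}

\begin{lem}\label{zhang}
Suppose that $\theta(h)>0$ and that there is $P_h$-a.s.\ at most one infinite
cluster. Then the probability of a horizontal crossing of $B_n$ tends to $1$ as
$n\to\infty$, and so does that of a vertical crossing.
\end{lem}

\begin{proof}
Let $\ep>0$. By Lemma~\ref{01}, we can choose $m$ such that $B_m$ meets an
infinite cluster with probability at least $1-\ep^4$. For $n>m$, consider the
four increasing events that $B_m$ is joined within $B_n$ to a given side of
$B_n$. By (iv) they have equal probability, and all four fail with probability at
most $\ep^4$. By Harris' inequality each fails with probability at most $\ep$. So
$B_m$ is joined to both the left and the right side with probability at least
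$1-2\ep$.

Almost surely, for all large $n$, the vertices of $B_m$ that are joined to
$\partial B_n$ lie in the unique infinite cluster and are joined to each other
within $B_n$. The probability of a horizontal crossing thus has lower limit at
least $1-2\ep$. The vertical case follows by rotation.
\end{proof}

\subsection{Completion of the proof}\label{end}

We now apply the results above both to $+$ spins in the square lattice and to $-$
spins in the star lattice. Put $\theta^+(h)=P_h(|C^+|=\infty)$,
$\theta^-(h)=P_h(|C^{-*}|=\infty)$, and
$$h^+=\sup\{h:\theta^+(h)=0\},\qquad h^-=\inf\{h:\theta^-(h)=0\}.$$
By Lemma~\ref{basic}(a),
$\theta_{n_0}(h)\le P_h(\si_0=+1)\le1-\mu^{(h)}(0)^\ell$, which tends to $0$ as
$h\to-\infty$. So Lemma~\ref{fs} gives $h^+>-\infty$. In the same way
$h^-<\infty$.

Let $h<h^+$. By Proposition~\ref{sharp}, $|C^+|$ has an exponential tail. A $+$
circuit surrounding $B_m$ passes through some $(x,0)$ with $x>m$, and then has
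more than $x$ vertices. The probability that such a circuit exists is at most
$\sum_{x>m}P_h(|C^+|>x)$, which is less than $1$ for large $m$. By (D2) and
translation invariance, $\theta^-(h)>0$. The same argument shows that for
$h>h^-$, $|C^{-*}|$ has an exponential tail and $\theta^+(h)>0$. In particular
$h^+\le h^-$, and both are finite.

Suppose that $h^+<h^-$. Take a regular interval inside $(h^+,h^-)$, where
$\theta^+$ and $\theta^-$ are both positive. By Lemma~\ref{unique} it contains an
$h$ at which the infinite $+$ cluster and the infinite $-*$ cluster are both
a.s.\ unique. By Lemma~\ref{zhang}, with probability tending to $1$, the box $B_n$
has both a horizontal $+$ crossing and a vertical $-*$ crossing. This contradicts
(D1).

Hence $h^+=h^-$, and statements (a) and (b) hold with $h_c$ equal to this common
value. \qed

\medskip\noindent
{\bf Remark:} The reflection invariance in (iv) has not been used.

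\end{document}
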